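# A short proof that MRD–GBS is asymptotically Bayes optimal under factor dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Chakrabarti recently proved that the Maximum Residual Down procedure with Gavrilov–Benjamini–Sarkar critical values (MRD–GBS) attains the Bayes risk to first order in a sparse Gaussian one-factor model. We give a short, self-contained proof. It controls the data-selected residuals by Cauchy–Schwarz, the false rejections by one counting inequality, and the missed signals by one geometric series. A single argument covers bounded and diverging expected signal counts. The proof also gives a rate of convergence and extends to any fixed number of factors.

## 1. The theorem

All parameters may depend on $m$, and limits are taken as $m\to\infty$. We observe

$$X_i=\theta_i+\lambda_iZ+\sigma_i\varepsilon_i,\qquad \sigma_i=\sqrt{1-\lambda_i^2},\qquad 1\le i\le m.$$

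Here $Z,\varepsilon_1,\dots,\varepsilon_m$ are independent standard normals. Independently of these and of one another, the coordinates are *signals* ($\nu_i=1$ and $\theta_i\sim N(0,\psi^2)$) with probability $p$, and *nulls* ($\nu_i=0$ and $\theta_i=0$) otherwise. The error covariance $\Sigma=\operatorname{diag}(\sigma_i^2)+\lambda\lambda^\top$ is known. For a constant $\bar\lambda$, the loadings satisfy

$$\max_i|\lambda_i|\le\bar\lambda<1,\qquad \liminf \frac1m\sum_i\lambda_i^2>0. \tag{1}$$

A testing rule that rejects $V$ nulls and misses $T$ signals has Bayes risk $\delta_0\mathbb EV+\delta_A\mathbb ET$, where $\delta_0,\delta_A>0$. We divide all risks by $\delta_A$ and write

$$\mathcal R=\delta\,\mathbb EV+\mathbb ET,\qquad \delta=\delta_0/\delta_A.$$

Let $\mathcal R^X$ be the least risk of a rule based on $X$; this is the risk of the Bayes Oracle. Let $\mathcal R^Z\le\mathcal R^X$ be the least risk of a rule based on $(X,Z)$. A rule is *asymptotically Bayes optimal under sparsity* (ABOS) if $\mathcal R/\mathcal R^X\to1$.

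**The MRD–GBS procedure.** Write $\pi(x)=\mathbb P(|N(0,1)|\ge x)$. For a level $\alpha\in(0,1)$ and $i\in A\subseteq\{1,\dots,m\}$, put

$$U_{i,A}=\frac{(\Sigma_A^{-1}X_A)_i}{\sqrt{(\Sigma_A^{-1})_{ii}}},\qquad c_k=\frac{k\alpha}{m+1-k(1-\alpha)},$$

where $\Sigma_A$ is the principal submatrix indexed by $A$. At stage $k=1,\dots,m$, let $A$ be the set of coordinates not yet rejected, and choose $i\in A$ maximizing $|U_{i,A}|$. If $\pi(|U_{i,A}|)\le c_k$, reject $i$ and continue. Otherwise stop.

**Theorem.** *Put $\ell=\log\frac1{\alpha p}$. Assume (1) and*

$$p\le\alpha\to0,\quad \liminf mp>0,\quad \frac{2\ell}{\psi^2}\to C_0\in(0,\infty),\quad \alpha\delta\to0,\quad \log(\alpha\delta)=o(\ell). \tag{2}$$

*Let $Q=m^{-1}\sum_i\pi(\sqrt{C_0}\,\sigma_i)$. Then MRD–GBS has the following properties.*

1. *$\mathbb EV=O(\alpha mp)$. In particular, $\mathbb EV$ and $\delta\,\mathbb EV$ are $o(mp)$.*
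2. *Each of $\mathbb ET$, $\mathcal R$, $\mathcal R^X$ and $\mathcal R^Z$ equals $mp\,(1-Q+o(1))$.*
3. *It is ABOS. More precisely,*

$$1\le\frac{\mathcal R}{\mathcal R^X}\le\frac{\mathcal R}{\mathcal R^Z}\le 1+O\Big(\alpha\delta+\frac1\ell\log\frac{\ell}{\alpha\delta}\Big). \tag{3}$$

This contains the main result of Ghosh and Chakrabarti [1], namely their Theorems 3 and 4 and Corollary 1. To check this, put $f=(1-p)/p$ and $r_\alpha=\alpha/(1-\alpha)$.

- Their Theorem 3 assumes that $p,\alpha,\alpha\delta\to0$ and $mp,\alpha f\to\infty$, together with $2\log(f/r_\alpha)/\psi^2\to C_0$ and $\log(r_\alpha\delta)=o(\psi^2)$. Since $\log(f/r_\alpha)=\ell+o(1)$ and $r_\alpha\sim\alpha$, condition (2) holds for large $m$.
- Their Corollary 1 assumes that $\delta$ is fixed, $p,\alpha\to0$, $\liminf mp>0$, $\log(1/\alpha)=o(\log(1/p))$ and $2\log(1/p)/\psi^2\to C_0$. Their Theorem 4 is the case where $mp$ is bounded. Here $\ell\sim\log(1/p)$, and again (2) holds for large $m$.

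## 2. Previous work and what is new

ABOS was introduced by Bogdan, Chakrabarti, Frommlet and Ghosh [5], who proved it for the Benjamini–Hochberg (BH) procedure under independence. Neuvial and Roquain [6] obtained rates in that setting, and Roy and Bhandari [7] treated BH under equicorrelation.

MRD–GBS [3] combines the residuals of Cohen, Sackrowitz and Xu [8] with the critical values of Gavrilov, Benjamini and Sarkar [9]. Ghosh and Chakrabarti proved ABOS for it under independence in [2], and under one-factor dependence in [1].

To my knowledge, [1] contains the only proof of the one-factor result. That proof uses the eleven lemmas of its Appendix C and two more from its Appendix E. The main contribution here is a simpler proof, with the following replacements.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Oracle lower bound | Exact threshold and asymptotics of both error probabilities (Lemma 13) | A pointwise likelihood-ratio bound |
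| Residuals on data-selected sets | Sub-Gaussian union bound over deleted sets, sign patterns and stages (Lemma 5) | Cauchy–Schwarz |
| False rejections | Embedding in a second GBS procedure, a tail bound for its length, and an order-statistic inequality proved by induction (Lemmas 7–10, 21, 22) | The counting inequality (11) |
| Missed signals | A sharp lower bound on the rejection count, with early and bulk ranks treated separately (Lemmas 11, 12), and another argument for bounded $mp$ | A pointwise likelihood-ratio bound and a geometric series, for all $mp$ at once |

The last replacement works because the detection probability hardly changes when the squared threshold moves by $o(\ell)$. We can therefore aim at a slightly higher threshold, above which the likelihood ratio is large enough for crude bounds to suffice. We never need to locate the rejection count.

Several ideas are kept from [1] and reproved below. These are the comparison with the experiment in which $Z$ is known, the formula (8), truncation of the analysis at a deterministic stage, and matching the residual error to the current threshold through Mills' ratio. Property (a) below is a truncated form of the self-consistency condition of Blanchard and Roquain [10]. For earlier bounds on expected false counts under independence, see [11], [6] and [2].

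The rate (3) and the multi-factor extension in Section 4.1 appear to be new. I do not claim that the rate is sharp.

## 3. Proof of the theorem

Throughout, $m$ is large. The letters $c,C$ denote positive constants, which may change between occurrences but do not depend on $m,i,k$ or $A$. With $\phi$ the standard normal density, we use the standard facts that $\pi(x)\le e^{-x^2/2}$ for $x\ge0$ and $\pi(x)\sim2\phi(x)/x$ as $x\to\infty$ (Mills' ratio).

Let $K=\sum_i\nu_i$ be the number of signals and $R$ the number of rejections. Put

$$a_i=\frac{\lambda_i}{\sigma_i},\qquad Y_i=\frac{X_i}{\sigma_i}-a_iZ,\qquad P_i=\pi(|Y_i|),\qquad s_i^2=1+\frac{\psi^2}{\sigma_i^2}.$$

The $a_i$ are uniformly bounded. The pairs $(\nu_i,Y_i)$ are independent of one another and of $Z$. A null has $Y_i\sim N(0,1)$, so its $P_i$ is uniform. A signal has $Y_i\sim N(0,s_i^2)$. Since $c/m\le p\le\alpha$, the assumptions give

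$$\ell\to\infty,\qquad \ell=O(\log m),\qquad p\le e^{-\ell/2},\qquad \alpha mp\ge c/m,\qquad s_i^2\asymp\psi^2\asymp\ell. \tag{4}$$

### Step 1. Two thresholds and the lower bound

Let $D(x)$ be the number of signals with $|Y_i|<x$, and let

$$d(x)=\mathbb ED(x)=p\sum_i\{1-\pi(x/s_i)\}.$$

The function $\pi$ is $1$-Lipschitz, so $d$ is $(mp/\psi)$-Lipschitz. Also $\psi/s_i=\sigma_i+o(1)$ uniformly in $i$, so

$$d(x)=mp\,(1-Q+o(1))\qquad\text{whenever } x/\psi\to\sqrt{C_0}. \tag{5}$$

Define $x_0,x_1>0$ by

$$x_0^2=2\log\frac{\delta(1-p)}p=2\ell+2\log(\alpha\delta)+o(1),\qquad x_1^2=2\ell+2\log\ell.$$

By (2), the expansion (5) applies to both. The likelihood ratio of signal to null for $Y_i$ is

$$\Lambda_i(y)=s_i^{-1}\exp\{(1-s_i^{-2})\,y^2/2\}.$$

It increases with $|y|$ and is at most $e^{y^2/2}$. Since $s_i^2\asymp\ell\asymp x_1^2$, we also have $\Lambda_i(x_1)\ge c\,\ell^{-1/2}e^{x_1^2/2}$. Hence

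$$\Lambda_i(y)\le\frac{\delta(1-p)}p\quad\text{if }|y|\le x_0,\qquad\qquad \Lambda_i(y)\ge\frac{c\sqrt\ell}{\alpha p}\quad\text{if }|y|\ge x_1. \tag{6}$$

Consider any rule based on $(X,Z)$, or equivalently on $(Y,Z)$. Condition on $Z$ and $(Y_j)_{j\ne i}$. The decision on coordinate $i$ is then a function $g(Y_i)\in\{0,1\}$. By (6), its conditional risk is

$$\int\{\delta(1-p)\,g+p\Lambda_i\,(1-g)\}\,\phi\,dy\ \ge\ \int_{|y|<x_0}p\Lambda_i\,\phi\,dy.$$

Averaging and summing over $i$ gives $\mathcal R^Z\ge d(x_0)$.

### Step 2. A good event

Let $L=\lfloor m/\ell\rfloor$, so that $\sqrt m\le L=o(m)$. Let $G$ be the event

$$\sum_jY_j^2\le2m,\qquad \Big|\sum_ja_jY_j\Big|\le m^{3/4},\qquad |Z|\le m^{3/4},\qquad K\le L/2.$$

We claim that $\mathbb P(G^c)=o(m^{-2})$. If $\xi_1,\dots,\xi_m$ are independent and $\mathbb E\xi_j^{10}\le C\log^{10}m$, then

$$\mathbb P\Big(\Big|\sum_j(\xi_j-\mathbb E\xi_j)\Big|>m^{3/4}\Big)\le\frac{Cm^5\log^{10}m}{m^{15/2}}=o(m^{-2}). \tag{7}$$

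This is Markov's inequality for the tenth power of the centered sum. In the expansion of that power, only the $O(m^5)$ terms in which no index occurs exactly once can have nonzero mean. Hölder's inequality bounds each such mean by $C\log^{10}m$.

By (4), we may apply (7) to $\xi_j=Y_j^2$, $a_jY_j$ and $\nu_j$. The three sums have means $m(1+O(p\ell))$, $0$ and $mp$. Since $p\ell\to0$ and $mp+m^{3/4}=o(L)$, the claim follows from this and the Gaussian tail bound for $Z$.

### Step 3. What the procedure does on the good event

This step is deterministic. Assume that $G$ holds, and take any $k\le L$, any set $A$ of size $m-k+1$, and any $i\in A$. Put $\tau=1+\sum_{j\in A}a_j^2$. By (1) and $L=o(m)$, we have $\tau\ge cm$.

Rescaling the coordinates by positive constants does not change $U_{i,A}$. After division by the $\sigma_j$, the data on $A$ are $Y_A+a_AZ$. Their error covariance is $I+a_Aa_A^\top$, with inverse $I-a_Aa_A^\top/\tau$. Therefore

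$$U_{i,A}=\Big(1-\frac{a_i^2}{\tau}\Big)^{-1/2}\Big\{Y_i+\frac{a_i}{\tau}\Big(Z-\sum_{j\in A}a_jY_j\Big)\Big\}. \tag{8}$$

The prefactor is $1+O(1/m)$, and $|Y_i|\le\sqrt{2m}$. However $A$ was selected, Cauchy–Schwarz gives

$$\Big|Z-\sum_{j\in A}a_jY_j\Big|\le2m^{3/4}+\Big|\sum_{j\notin A}a_jY_j\Big|\le2m^{3/4}+C\sqrt{km}.$$

Hence

$$|U_{i,A}-Y_i|\le C\big(m^{-1/4}+\sqrt{k/m}\,\big). \tag{9}$$

Define $z_k$ by $\pi(z_k)=c_k$. Since $k\le m/2$, we have $\alpha k/(2m)\le c_k\le2\alpha k/m\le\alpha$. Thus $z_k\to\infty$ uniformly in $k\le L$, and

$$z_k^2\le2\log(1/c_k)\le2\log(2m/k)+2\ell.$$

It follows that $z_k^2=O(\log m)$. Also $z_k^2\,k/m\le6$, because $\log u\le u$ and $k\le m/\ell$. So the right side of (9) is at most $h/z_k$ for a constant $h$.

By Mills' ratio, $\pi(z\pm h/z)/\pi(z)\to e^{\mp h}$ as $z\to\infty$. With $B=4e^h$, we obtain

$$|U_{i,A}|\ge z_k\ \Rightarrow\ P_i\le\frac{B\alpha k}m,\qquad\qquad |U_{i,A}|<z_k\ \Rightarrow\ P_i>\frac{\alpha k}{Bm}. \tag{10}$$

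Let $r=\min(R,L)$. Apply the first implication at stages $1,\dots,r$. If $R<L$, apply the second at the stopping stage $R+1$. On $G$, this gives:

> **(a)** At least $r$ rejected coordinates have $P_i\le B\alpha r/m$.
>
> **(b)** If $R<L$, every coordinate with $P_i\le\alpha(R+1)/(Bm)$ is rejected.

The rest of the proof uses nothing else about the procedure.

### Step 4. False rejections

Put $\beta=B\alpha$, and let $N(t)$ be the number of nulls with $P_i\le t$. On $G$ there are two cases.

- If $r<2K$, then $r<L$, so $r=R$. By (a), $V\le N(2\beta K/m)$.
- If $r\ge2K$, at least $r/2$ of the coordinates in (a) are nulls, so $N(\beta r/m)\ge r/2$. Moreover $V\le R\le r^2$, because either $r=R$ or $r\ge L\ge\sqrt m$.

Consequently, for every outcome,

$$V\le N(2\beta K/m)+\sum_{n=1}^m n^2\,\mathbf 1\{N(\beta n/m)\ge n/2\}+m\mathbf 1_{G^c}. \tag{11}$$

Given $\nu$, the null $P_i$ are independent uniforms. So the first term has mean at most $2\beta\,\mathbb EK=2\beta mp$. With $j=\lceil n/2\rceil$, a union bound gives

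$$\mathbb P\{N(\beta n/m)\ge j\}\le\binom mj\Big(\frac{\beta n}m\Big)^j\le\Big(\frac{e\beta n}j\Big)^j\le(2e\beta)^j.$$

Since $\beta\to0$, we have $\sum_{n\ge1}n^2(2e\beta)^{\lceil n/2\rceil}=O(\alpha)$. Using $mp\ge c$ and (4), we conclude that

$$\mathbb EV\le2\beta mp+O(\alpha)+o(1/m)=O(\alpha mp).$$

This proves part 1.

### Step 5. Missed signals

Put $t_k=\alpha k/(Bm)$, and let $M_k$ be the number of signals with $P_i\le t_k$. Call an integer $k\ge1$ *early* if $t_k<\pi(x_1)$. There may be no early integers.

For early $k$, the event $\{P_i\le t_k\}$ has probability $t_k$ under the null and forces $|Y_i|\ge x_1$. The second bound in (6) therefore gives

$$\mathbb EM_k\ge mp\cdot t_k\cdot\frac{c\sqrt\ell}{\alpha p}=\frac cB\,k\sqrt\ell.$$

As $M_k$ is a sum of independent indicators, $\mathbb Ee^{-M_k}\le e^{-\mathbb EM_k/2}$. Markov's inequality now yields

$$\mathbb P(M_k<k\text{ for some early }k)\le\sum_{k\text{ early}}e^{\,k-\mathbb EM_k/2}\le\sum_{k\ge1}e^{-k(c\sqrt\ell-1)}=O(e^{-c\sqrt\ell}).$$

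Let $H$ be the union of this event, $G^c$ and $\{R\ge L\}$. By Step 4, $\mathbb P(R\ge L)\le\mathbb E(K+V)/L=O(p\ell)$. Thus $\mathbb P(H)=O(\ell^{-2})$ by (4).

Outside $H$, take $k=R+1$. By (b), every signal counted by $M_k$ is rejected, so $M_k\le R<k$. Hence $k$ is not early, which means that $t_k\ge\pi(x_1)$. By (b) again, every coordinate with $|Y_i|\ge x_1$ is rejected.

We have shown that $T\le D(x_1)+K\mathbf 1_H$. Since $\mathbb EK^2\le mp+(mp)^2=O((mp)^2)$, Cauchy–Schwarz gives

$$\mathbb ET\le d(x_1)+O(mp/\ell).$$

### Conclusion

Steps 1, 4 and 5 give

$$d(x_0)\le\mathcal R^Z\le\mathcal R^X\le\mathcal R\le d(x_1)+O\big(mp\,(\alpha\delta+1/\ell)\big).$$

By (5), both ends equal $mp\,(1-Q+o(1))$. The same is then true of the three risks and of $\mathbb ET=\mathcal R-\delta\,\mathbb EV$. This proves part 2.

Since $1-Q\ge1-\pi\big(\sqrt{C_0(1-\bar\lambda^2)}\,\big)>0$, we have $d(x_0)\ge c\,mp$. Finally,

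$$d(x_1)-d(x_0)\le\frac{mp}{\psi}\cdot\frac{x_1^2-x_0^2}{x_1}=O\Big(\frac{mp}{\ell}\log\frac{\ell}{\alpha\delta}\Big).$$

This proves (3), whose error term tends to zero by (2). ∎

## 4. Further consequences

The proof of the main theorem is complete. This section gives two extensions and then recovers the other seven theorems of [1].

### 4.1 Several factors and other critical values

Fix $q\ge1$. Let $Z\sim N(0,I_q)$ and $X_i=\theta_i+\lambda_i^\top Z+\sigma_i\varepsilon_i$, where $\lambda_i\in\mathbb R^q$ and $\sigma_i^2=1-\|\lambda_i\|^2$. In place of (1), assume that $\|\lambda_i\|\le\bar\lambda<1$ and $\sum_i\lambda_i\lambda_i^\top\succeq cmI_q$. Such models are listed in [1] as a direction for further work.

*The theorem holds unchanged in this model.* In the definition of $G$, impose the bounds on $Z$ and $\sum_ja_jY_j$ coordinatewise. Put $\tau=I_q+\sum_{j\in A}a_ja_j^\top$, so that $\tau\succeq cmI_q$ when $k\le L$. The Woodbury identity turns (8) into

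$$U_{i,A}=(1-a_i^\top\tau^{-1}a_i)^{-1/2}\Big\{Y_i+a_i^\top\tau^{-1}\Big(Z-\sum_{j\in A}a_jY_j\Big)\Big\}.$$

Since $\|\tau^{-1}\|=O(1/m)$, the same Cauchy–Schwarz bound gives (9). Nothing else changes.

The critical values entered only through $c_k\asymp\alpha k/m$, uniformly for $k\le L$. *The theorem therefore holds for all critical values with this property.* Only the constants in Step 3 change.

### 4.2 Fixed residuals: Theorems 6–9 of [1]

Return to one factor. The leave-one-out residuals of [1] are

$$\widehat Y_i=\frac{X_i}{\sigma_i}-a_i\frac{\sum_{j\ne i}a_jX_j/\sigma_j}{\sum_{j\ne i}a_j^2}=Y_i-a_i\frac{\sum_{j\ne i}a_jY_j}{\sum_{j\ne i}a_j^2}. \tag{12}$$

Put $\widehat P_i=\pi(|\widehat Y_i|)$. *The theorem holds for GBS and for BH applied to the $\widehat P_i$.*

On $G$, formula (12) gives $|\widehat Y_i-Y_i|\le Cm^{-1/4}$. GBS is the procedure of Section 1 with $\widehat Y_i$ in place of $U_{i,A}$. So (9) holds, and the proof is unchanged.

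BH rejects the $R$ smallest $\widehat P_i$, where $R$ is the largest $k$ with $\widehat P_{(k)}\le\alpha k/m$, or $0$ if there is none. Thus rejected coordinates have $\widehat P_i\le\alpha R/m$, and the others have $\widehat P_i>\alpha(R+1)/m$.

Now define $z_k$ by $\pi(z_k)=\alpha k/m$. Uniformly in $k\le m$, we have $z_k\to\infty$ and $z_km^{-1/4}\to0$. So (10) holds for $\widehat Y_i$ and every $k\le m$. This gives (a) with $r=R$, and also (b). Steps 4 and 5 apply as written, because they need only $\min(R,L)\le r\le R$.

### 4.3 The Bayesian step-down rule: Theorem 5 of [1]

Assume (1), $p\to0$, $\liminf mp>0$, $2\log(1/p)/\psi^2\to C_0\in(0,\infty)$, and that $\delta$ has a positive finite limit. With $v=1/(\Sigma_A^{-1})_{ii}\in[\sigma_i^2,1]$, the Bayesian step-down rule [1, 4] uses the scores

$$\frac p{1-p}\sqrt{\frac v{\psi^2+v}}\,\exp\Big\{\frac{\psi^2U_{i,A}^2}{2(\psi^2+v)}\Big\}.$$

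At each stage it rejects a coordinate of largest score if that score exceeds $\delta$. Otherwise it stops. *This rule has $\mathbb EV=o(mp)$, satisfies part 2 of the theorem, and is ABOS.*

Set $\alpha=1/\log(1/p)$ as an auxiliary parameter, so that (2) holds. Put $z=(x_0^2+\log\ell)^{1/2}$. A score exceeds $\delta$ exactly when

$$U_{i,A}^2>(1+v/\psi^2)\{x_0^2+\log(1+\psi^2/v)\},$$

and the right side is $z^2+O(1)$ uniformly. On $G$, (9) gives $|U_{i,A}-Y_i|=O(1/z)$ at all stages $k\le L$. By Mills' ratio, the first $\min(R,L)$ rejections therefore have $P_i\le t$, where $t=Cp/\ell$. If $R<L$, every unrejected coordinate has $|Y_i|<z+1$.

By (7), the event $G\cap\{N(t)<L/2\}$ fails with probability $o(m^{-2})$. On this event, $\min(R,L)\le K+N(t)<L$, so $V\le N(t)$ and $T\le D(z+1)$. Hence

$$\mathbb EV=O(mp/\ell),\qquad \mathbb ET\le d(z+1)+o(1/m).$$

The claim follows from (5) and $\mathcal R^Z\ge d(x_0)$.

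### 4.4 The Oracle alone: Theorems 1 and 2 of [1]

These two theorems do not assume all of (2). The hypotheses of each imply (1) and, for some $C_0\in(0,\infty)$,

$$\psi\to\infty,\qquad\psi^2=o(m),\qquad x_0^2/\psi^2\to C_0.$$

*These conditions already give $\mathcal R^X=mp\,(1-Q+o(1))$.*

They suffice for (5) and for the lower bound $\mathcal R^Z\ge d(x_0)$. For the upper bound, fix $\eta>0$ and reject $i$ when $|\widehat Y_i|\ge(1+\eta)x_0$. Given $\nu$, the last term in (12) is a centered Gaussian, independent of $Y_i$, with variance $O(\psi^2/m)=o(1)$ uniformly.

For a null, $\widehat Y_i$ thus has conditional variance at most $1+\eta$, which gives

$$\delta\,\mathbb EV\le\delta m(1-p)\,e^{-(1+\eta)x_0^2/2}=mp\,e^{-\eta x_0^2/2}=o(mp).$$

For a signal, the conditional variance is at least $s_i^2$, which gives

$$\mathbb ET\le d((1+\eta)x_0)\le d(x_0)+C\eta\,mp.$$

Let $m\to\infty$ and then $\eta\downarrow0$.
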